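# Anharmonic misalignment of the "invisible" axion: exact results from the onset of oscillation through the QCD phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the present axion amplitude and the initial misalignment angle $\theta_i$ is derived without the harmonic approximation. For a power-law mass and expansion rate, the onset of oscillation depends on one index $\nu$, and the QCD value $\nu\simeq0.08$ lies close to the integrable point $\nu=0$. At that point the anharmonic factor is exactly $-8\ln\cos(\theta_i/2)/\theta_i^2$. For every $0\le\nu\le\frac12$ we obtain its small-angle coefficient in closed form and its hilltop behavior through the constant term. These results fix all parameters of an interpolation formula. The later change of the axion number, including the QCD phase transition, is bounded explicitly.

## 1. Introduction

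Two rates decide the fate of the cosmic axion field, the axion mass $m$ and the Hubble rate $H$. The field is frozen while $m\ll H$, and its comoving number is conserved once $m\gg H$ [1]. The present amplitude is set between these regimes, where the cosine potential cannot in general be replaced by a parabola.

The resulting anharmonic factor $F(\theta_i)$ has been studied for forty years. Turner computed it numerically [2], Lyth found the power of its logarithmic growth at the hilltop [3], and Strobl and Weiler solved a piecewise quadratic model [4]. Later work used the adiabatic invariant [5] or an attractor approximation [6]. A widely used expression is the ansatz of Visinelli and Gondolo [7],
$$
F_{\rm VG}=\Big[\ln\frac{e}{1-\theta_i^2/\pi^2}\Big]^{7/6}. \tag{1}
$$
Other fits are given in [8], and a recent parametric formula in [9]. Precise values have required numerical integration [10–12].

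Kim and Kim [13] followed the field through a model of the QCD phase transition. In terms of the angle $\bar\theta_1$ at $m=3H$, they quoted
$$
\bar\theta_f\simeq0.02\,\Big(\frac{m_a}{10^{-4}\,{\rm eV}}\Big)^{-0.591\pm0.008}\bar\theta_1,\qquad \bar\theta_{\rm now}\simeq0.62\times10^{-18}\,\bar\theta_1 \tag{2}
$$
for the amplitudes at the end of the transition and today. Here $m_a$ is the zero-temperature mass.

We replace Eq. (2) by a nonlinear relation. Its main ingredients are the exact expressions (12), (13) and (17) for the anharmonic factor, which we have not found in the axion literature. The first applies Novokshenov's connection formula for Painlevé III [14, 15]. The other two are derived here. We treat the homogeneous field throughout, as in [13], and write $\theta$ for $\bar\theta=a/f_a$.

## 2. The index $\nu$: the parameter controlling the onset

Let $R$ be the scale factor, and let the potential be $f_a^2m^2(t)\,U$. In terms of $z=\int_0^t m\,dt$, the field equation is
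$$
\theta''+\epsilon\,\theta'+U_\theta=0,\qquad \epsilon=\frac{w'}{w}=\frac{3H+\dot m/m}{m},\qquad w=R^3m . \tag{3}
$$
Well above the critical temperature, $U=1-\cos\theta$. Suppose that $m\propto R^{p}$ and $H\propto R^{-q}$ during the onset. Then $z=m/[(p+q)H]$ and $w\propto z^k$, so that
$$
\theta''+\frac kz\,\theta'+\sin\theta=0,\qquad k=1+2\nu,\qquad \nu=\frac{3-q}{2(p+q)}, \tag{4}
$$
with $\theta(0)=\theta_i\in(0,\pi)$ and $\theta'(0)=0$.

We consider $0\le\nu\le\frac12$. A constant mass gives $\nu=\frac12$ in matter domination and $\nu=\frac14$ in radiation domination. Kination ($q=3$) gives $\nu=0$ for every $p\geq0$. The QCD axion, with $m^2\propto T^{-n}$ and constant $g_*$, has $\nu=1/(n+4)$. This is $0.0822$ for $n=8.16$ [11].

Define
$$
E=\tfrac12\theta'^2+1-\cos\theta,\qquad N_\nu(\theta_i)=\lim_{z\to\infty}z^kE .
$$
The linearized equation has the familiar solution $\theta_i\phi(z)$, where
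$$
\phi=Cz^{-\nu}J_\nu(z),\qquad C=2^\nu\,\Gamma(1+\nu).
$$
It gives $N_\nu=C^2\theta_i^2/\pi$. We therefore define the anharmonic factor $F_\nu$, and a convenient variable $L$, by
$$
N_\nu=\frac{C^2}{\pi}\,\theta_i^2\,F_\nu(\theta_i),\qquad L=-\ln\cos\frac{\theta_i}{2}. \tag{5}
$$

## 3. Onset of oscillation

We first estimate a single swing, uniformly in its amplitude. We then treat the integrable point, the two ends of the angular range, and the region between them.

### 3.1 One swing

For an undamped pendulum with energy $E<2$ and amplitude $a$, put
$$
v_0(x)=\sqrt{2(\cos x-\cos a)},\qquad S(E)=\int_0^a v_0\,dx,\qquad P=\frac{dS}{dE}=\int_0^a\frac{dx}{v_0}.
$$
Here $P\ge\pi/2$ is the quarter period. The elliptic integral $S=\frac\pi2E+\cdots$ is analytic at $E=0$. For small $h=2-E$,
$$
S=4-\frac h2\Big(\ln\frac{32}{h}+1\Big)+O(h^2\ln h),\qquad P=\frac12\ln\frac{32}{h}+O(h\ln h). \tag{6}
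$$
These expansions may be differentiated. Hence, for all $0<E<2$,
$$
S^2\,\partial_E^2\ln S=O(1/h),\qquad S^3\,\partial_E^3\ln S=O(1/h^2). \tag{7}
$$
The adiabatic invariant of Eq. (4) is $\mathcal J=\frac2\pi z^kS(E)$.

Consider a turning point $z_t$ with energy $E$. In this subsection $\epsilon$ denotes $k/z_t$. Assume that $\epsilon$ is small and $h\ge\epsilon$, so that $\epsilon P$ is also small. Let $z_-$ and $z_+$ be the zeros of $\theta$ just before and after $z_t$, with energies $E_\mp$.

On the two sides of $z_t$, the speed and time as functions of $x=|\theta|$ satisfy
$$
v_\pm^2=v_0^2\mp2\int_x^a\frac kz\,v_\pm\,dx',\qquad z=z_t\pm\int_x^a\frac{dx'}{v_\pm}.
$$
Since $v_0^2=4\sin\frac{a+x}2\sin\frac{a-x}2\ge4\sin^2\frac{a-x}2$, we have $a-x\le\frac\pi2v_0$. As $v_0$ decreases with $x$,
$$
W(x)\equiv\int_x^a v_0\,dx'\le\frac\pi2\,v_0(x)^2
$$
for every amplitude.

Write $v_\pm=v_0(1+r_\pm)$, where $r_\pm\to0$ at the turning point. As long as $|r_\pm|\le\frac12$, we have $|z-z_t|\le2P$, and the bound on $W$ gives $r_\pm=O(\epsilon)$. By continuity this holds down to $x=0$. With $\tau(x)=\int_x^a dx'/v_0$, one iteration gives
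$$
r_\pm=\mp\frac{\epsilon W}{v_0^2}+O(\epsilon^2P),\qquad \frac kz=\epsilon\Big[1\mp\frac{\epsilon\tau}{k}+O(\epsilon^2P^2)\Big].
$$
Integration over $x$ yields
$$
z_\pm=z_t\pm P+\epsilon A+O(\epsilon^2P^2),\qquad E_\pm=E\mp\epsilon S+\epsilon^2B+O(\epsilon^3P^2S), \tag{8}
$$
where
$$
A=\int_0^a\frac{W}{v_0^3}\,dx=O(P),\qquad B=\int_0^a\Big(\frac{v_0\tau}{k}+\frac W{v_0}\Big)dx=O(PS).
$$

The coefficients $A$ and $B$ are the same for both signs, so they cancel in the difference at leading order. If $h\ge6\epsilon$, then $2-E_\pm$ lies between $h/4$ and $2h$. Equations (7) and (8) then give
$$
\ln\frac{\mathcal J(z_+)}{\mathcal J(z_-)}=2\epsilon P+\ln\frac{S(E-\epsilon S)}{S(E+\epsilon S)}+O\Big(\frac{\epsilon^3P}{h}\Big). \tag{9}
$$
In the Taylor expansion of the last logarithm, the linear term cancels $2\epsilon P$ and the quadratic term vanishes. Thus
$$
\ln\frac{\mathcal J(z_+)}{\mathcal J(z_-)}=O\Big(\frac{\epsilon^3}{h^2}\Big). \tag{10}
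$$
All these estimates are uniform in $\nu$ and in the amplitude.

For fixed $\theta_i$, the energy decreases, so $h\ge1+\cos\theta_i$ and $\sin\theta/\theta$ is bounded below by a positive constant. Sturm comparison shows that the solution oscillates indefinitely. The swings beyond time $z$ contribute $O(z^{-2})$ to $\ln\mathcal J$ by Eq. (10), and the variation within a swing is $O(1/z)$. Hence $\mathcal J$ has a finite positive limit, which equals $N_\nu$.

The convergence is uniform in $\nu$ and in $\theta_i$ bounded away from $\pi$. On finite intervals, $\theta/\theta_i$ depends continuously on both parameters. It follows that $F_\nu(\theta_i)$ is jointly continuous on $[0,\frac12]\times[0,\pi)$.

### 3.2 At the integrable point

At $\nu=0$, Eq. (4) is the sine-Gordon form of Painlevé III. Its connection problem was solved by Novokshenov [14]. We use the real case of the formulae stated in Sec. 1 of [15]:

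> Let $\theta=\alpha\ln z+\theta_0+o(1)$ as $z\to0$, and put $\Phi=\frac12(\theta_0+\alpha\ln8)+2\arg\Gamma(\frac12+\frac{i\alpha}4)$. If $\cos\Phi\ne0$, then as $z\to\infty$, modulo $2\pi$ and for a constant phase $\varphi$,
> $$\theta=\sqrt{\frac{2N}{z}}\,\cos\Big(z-\frac N8\ln z+\varphi\Big)+O(z^{-3/2}),\qquad N=\frac8\pi\ln\frac{\cosh(\pi\alpha/4)}{|\cos\Phi|}. \tag{11}$$

Evaluating $zE$ at the turning points identifies $N$ with $N_0$. Setting $\alpha=0$ and $\theta_0=\theta_i$, we obtain
$$
\boxed{\,N_0=\frac8\pi L,\qquad F_0(\theta_i)=-\frac{8}{\theta_i^2}\ln\cos\frac{\theta_i}{2}\,} \tag{12}
$$
for every $0<\theta_i<\pi$. This is exact in kination. By continuity, it is also the limit of a steeply rising mass in radiation domination. For $\alpha\neq0$, Eq. (11) gives the exact yield of homogeneous kinetic misalignment [16] in a kination background.

### 3.3 Near the bottom

For every $\nu$ in our range, $F_\nu=1+c(\nu)\,\theta_i^2+O(\theta_i^4)$, with
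$$
\boxed{\,c(\nu)=\frac{\sqrt\pi\;\Gamma(1+2\nu)^2}{24\,\Gamma(1+\nu)\,\Gamma(\frac12+3\nu)}\;{}_3F_2\big(\tfrac12,2\nu,2\nu;\ \tfrac12+3\nu,1+\nu;\ 1\big).} \tag{13}
$$

The case $\nu=0$ follows from Eq. (12), so let $\nu>0$. Variation of parameters gives
$$
\theta=\theta_i\phi+\frac\pi2z^{-\nu}\int_0^z y^{1+\nu}\big[Y_\nu(z)J_\nu(y)-J_\nu(z)Y_\nu(y)\big]\,\big[\theta(y)-\sin\theta(y)\big]\,dy .
$$
For small $\theta_i$ this is a contraction in the norm $\sup(1+z)^{k/2}|\theta|$, because $\int_0^\infty(1+y)^{-k}dy$ converges. Thus $\theta=\theta_i\phi+O(\theta_i^3)$ in that norm.

At large $z$, $\theta\sim z^{-\nu}(a_JJ_\nu+a_YY_\nu)$ and $N_\nu=(a_J^2+a_Y^2)/\pi$. Since $a_Y=O(\theta_i^3)$, only $a_J$ contributes to $c$, and
$$
c=-\frac{\pi}{6C}\int_0^\infty z^{1+\nu}\,Y_\nu\,\phi^3\,dz. \tag{14}
$$

We evaluate this integral with two classical identities [17]:
$$
\phi(az)\phi(bz)=\Big\langle\phi\big(z\sqrt{a^2+b^2+2abt}\,\big)\Big\rangle_t,\qquad \int_0^\infty z^{1+\nu}\phi(rz)K_\nu(\kappa z)\,dz=\frac{C\kappa^{-\nu}}{r^2+\kappa^2}.
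$$
Here ${\rm Re}\,\kappa>0$, and $t\in[-1,1]$ has normalized density $\rho\propto(1-t^2)^{\nu-1/2}$. Two applications of the first identity give
$$
\phi(z)^3=\langle\phi(rz)\rangle_{s,t},\qquad r^2=1+4s(s+t),
$$
where $s\in[0,1]$ has density $2s^{2\nu}(1-s^2)^{\nu-1/2}/{\rm B}(\nu+\frac12,\nu+\frac12)$.

Now let $\kappa^2\to-1-i0$ and use $K_\nu(-iz)=\frac{i\pi}2e^{i\pi\nu/2}(J_\nu+iY_\nu)$. After canceling the common phase, the real part gives
$$
c=\frac1{12}\Big\langle\frac{G(s)}s\Big\rangle_s,\qquad G(s)={\rm P.V.}\int_{-1}^1\frac{\rho(t)\,dt}{s+t}. \tag{15}
$$
Dominated convergence justifies the limit on both sides. The $z$ integrand is $O(z^{-1-2\nu})$ at infinity. The $s$ integrand is $O\big(s^{2\nu-1}(1-s)^{2\nu-1}\big)$, with an extra logarithm at $\nu=\frac12$.

Using $[(1-t^2)\rho]'=-(2\nu+1)t\rho$, integrate by parts for complex $s$ and take boundary values. This gives
$$
(1-s^2)\,G'+(2\nu-1)\,sG=2\nu,\qquad G(0)=0,
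$$
whose solution is
$$
G=2\nu(1-s^2)^{\nu-1/2}\int_0^s(1-v^2)^{-\nu-1/2}dv .
$$
The last integral has a power series in $s$ with positive terms. Integrating term by term in Eq. (15),
$$
c=\frac{\Gamma(1+2\nu)^2}{12\,\Gamma(\frac12+\nu)\,\Gamma(\frac12+3\nu)}\;{}_3F_2\big(\tfrac12,\tfrac12+\nu,\tfrac12+\nu;\ \tfrac12+3\nu,\tfrac32;\ 1\big). \tag{16}
$$
Equation (13) now follows from the Kummer–Thomae transformation [17],
$$
{}_3F_2(a,b,b;d,e;1)=\frac{\Gamma(e)\,\Gamma(d+e-a-2b)}{\Gamma(e-a)\,\Gamma(d+e-2b)}\;{}_3F_2(a,d-b,d-b;\ d,d+e-2b;\ 1).
$$

There are two direct checks. For small $\nu$,
$$
c=\tfrac1{24}\big[1+6\nu\ln2+O(\nu^2)\big],
$$
which joins the independent result (12). At $\nu=\frac12$, Eq. (13) gives $\frac16\ln2$. So does Eq. (14), which becomes $\frac13\int_0^\infty z^{-2}\sin^3z\cos z\,dz$.

For the QCD axion, $c=0.056$. The ansatz (1) gives $7/(6\pi^2)=0.118$, about twice as much.

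### 3.4 Near the hilltop

As $\theta_i\to\pi$, uniformly in $0\le\nu\le\frac12$,
$$
\boxed{\,N_\nu=\frac8\pi\Big[L+\nu\ln\frac L2+\ln\frac{\sqrt{1+2\nu}}{\Gamma(1+\nu)}+o(1)\Big]^{1+2\nu}.} \tag{17}
$$
The leading power is Lyth's [3]. To find the coefficient and the subleading terms, we follow the first descent and then sum over all later swings. Summing over swings in this way is the method of separatrix-crossing theory [18].

**The first descent.** Put $\eta=\pi-\theta$ and $\delta=\pi-\theta_i$, so that $L=\ln(2/\delta)+O(\delta^2)$. Then
$$
(z^k\eta')'=z^k\sin\eta,\qquad h=2\sin^2\frac\eta2-\frac12\eta'^2,\qquad h'=\frac kz\eta'^2 .
$$
The function $\eta$ increases until the first zero $z_0$ of $\theta$. The linearized solution is
$$
\lambda(z)=\delta\,Cz^{-\nu}I_\nu(z)=\frac{\delta\,C\,e^z}{\sqrt{2\pi}\,z^{k/2}}\,\big[1+O(1/z)\big],
$$
and
$$
\big[z^k\lambda^2(\eta/\lambda)'\big]'=z^k\lambda\,(\sin\eta-\eta).
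$$
The right side is negative, so $\eta\le\lambda$ and $\eta'\le\lambda'$. It is also at least $-z^k\lambda^4/6$. Integrating twice and using the exponential growth of $\lambda$ gives $\eta=\lambda\,[1+O(\lambda^2)]$.

Define $z_*$ by $\lambda(z_*)=1/L$. Then $z_*=L+O(\ln L)$, and $\eta'\le\lambda'$ gives $h(z_*)=O(L^{-3})$. Between $z_*$ and $z_0$ we have $\eta'\le\eta$, because $h>0$. Hence
$$
h\le h(z_*)+\frac{k\eta^2}{2z_*}=O(\eta^2/L),\qquad \eta'=2\sin\frac\eta2\,\big[1+O(1/L)\big].
$$
Integrating up to $\eta=\pi$ gives $z_0-z_*=\ln4L+O(\ln L/L)$, so $\lambda(z_0)\to4$. With $\epsilon_0=k/z_0$, we obtain
$$
z_0=\ln\frac{4\sqrt{2\pi}}{C\delta}+\frac k2\ln z_0+o(1),\qquad h(z_0)=4\epsilon_0\Big[1+O\Big(\frac{\ln L}{L}\Big)\Big]. \tag{18}
$$
By Eq. (6),
$$
\ln\mathcal J(z_0)=\ln\Big(\frac8\pi z_0^k\Big)-\frac{\epsilon_0}2\Big(\ln\frac8{\epsilon_0}+1\Big)+o(\epsilon_0). \tag{19}
$$

**The later swings.** Let $h_j$ and $\epsilon_j$ refer to the $j$th turning point after $z_0$. By induction, Eq. (8) gives $\epsilon_j/\epsilon_0\to1$ and $h_j/\epsilon_0\to8j$ for each fixed $j$. Since $h_j$ increases and $\epsilon_j$ decreases, $h_j\ge6\epsilon_j$ holds for all $j$ when $L$ is large.

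Insert Eq. (6) into Eq. (9). The large logarithms cancel, and the $j$th swing changes $\ln\mathcal J$ by $\epsilon_0[d_j+o(1)]$, where
$$
d_j=(j+\tfrac12)\ln(j+\tfrac12)-(j-\tfrac12)\ln(j-\tfrac12)-\ln j-1 .
$$

To sum over $j$, we bound the tail with Eq. (10). While $h_j\le1$, the increment $h_{j+1}-h_j$ is comparable to $\epsilon_j$. These swings with $j>M$ therefore contribute
$$
O\Big(\epsilon_0^2\int_{h_M}^\infty\frac{dh}{h^2}\Big)=O(\epsilon_0/M).
$$
The swings with $h_j>1$ contribute $O(\sum_j\epsilon_j^3)=O(\epsilon_0^2)$. We may thus take $L\to\infty$ and then $M\to\infty$. Stirling's formula gives
$$
\sum_{j=1}^Md_j=(M+\tfrac12)\ln(M+\tfrac12)+\tfrac12\ln2-\ln M!-M\ \longrightarrow\ \tfrac12(1-\ln\pi).
$$
Adding this contribution to Eq. (19),
$$
\Big(\frac\pi8N_\nu\Big)^{1/k}=z_0-\frac12\ln\frac{8\pi z_0}{k}+o(1).
$$
Substitution of Eq. (18) proves Eq. (17).

At $\nu=0$, both subleading terms of Eq. (17) vanish, as Eq. (12) requires. This checks the constant independently, since the derivation did not use integrability.

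For the QCD axion, Eq. (17) gives $F_\nu\sim\frac{8}{\pi^2C^2}L^k=0.79\,L^k$. The ansatz (1) has coefficient 1, which is 27% too large.

### 3.5 Intermediate angles

The three results can be combined into the interpolation
$$
\widetilde F_\nu=\frac{8L}{\theta_i^2}\Big(\frac{\Lambda}{\Lambda_0}\Big)^{2\nu},\qquad \Lambda=L+\frac k2\ln\big(e^{2\Lambda_0/k}+\beta L\big)-\mu Le^{-L}, \tag{20}
$$
where
$$
\Lambda_0=C^{1/\nu},\qquad \beta=\frac{k^{1/(2\nu)}}{\Lambda_0},\qquad \mu=1+\frac{k\beta}{2}e^{-2\Lambda_0/k}-\frac{4\Lambda_0}{\nu}\Big(c-\frac1{24}\Big).
$$
Expansion at small and large $L$ reproduces Eq. (13) and every displayed term of Eq. (17). The three constants have finite limits as $\nu\to0$.

The interpolation becomes exact uniformly over the whole angular range:
$$
\sup_{0<\theta_i<\pi}\big|\widetilde F_\nu/F_\nu-1\big|\to0\qquad(\nu\to0).
$$
Indeed, Eq. (17) makes the ratio close to 1 for large $L$, uniformly in $\nu$. For bounded $L$, both functions tend uniformly to $F_0$ by Sec. 3.1. The function $F_0$ alone lacks this property, since $F_\nu/F_0$ diverges at the hilltop for every $\nu>0$.

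For $n=8.16$ the constants are $\Lambda_0=1.198$, $\beta=2.106$ and $\mu=0.346$. The formulae give:

| $\theta_i$ | $F_0$, Eq. (12) | $\widetilde F_\nu$, Eq. (20) | $F_{\rm VG}$, Eq. (1) |
|---|---|---|---|
| 1 | 1.04 | 1.06 | 1.13 |
| 2 | 1.23 | 1.32 | 1.63 |
| 3 | 2.35 | 2.88 | 4.21 |

The form of $\Lambda$ between its two limits is a choice. We have not proved a numerical error bound for Eq. (20) at intermediate angles and fixed $\nu>0$. The sensitivity to that choice is weak for QCD, where a 5% change in $\Lambda$ changes $\widetilde F_\nu$ by 0.8%.

A published number provides a test. Define $\theta_{\rm eff}$ as the angle whose yield equals the average over a uniformly distributed $\theta_i$. The harmonic value is $\pi/\sqrt3=1.81$. At $\nu=0$, the identity $\langle L\rangle=\ln2$ gives exactly $2\pi/3=2.09$. For QCD, a quadrature of Eq. (20) by hand gives $\langle\theta_i^2\widetilde F_\nu\rangle\simeq6.4$ and $\theta_{\rm eff}\simeq2.15$. The numerical solution with lattice input gives $2.155$ [11].

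## 4. QCD phase transition

At lower temperatures the power laws fail and the potential changes shape. Adiabatic conservation of the axion number through this period was argued in [5, 19]. Here we use the standard first-order correction to the adiabatic invariant to obtain an inequality that needs no detailed model of the transition.

Let Eq. (4) hold up to a time $z_a$, after which only Eq. (3) is assumed. Define
$$
\mathcal E=\tfrac12\theta'^2+U+\tfrac12\epsilon\,\theta\theta',\qquad Q=w\,\mathcal E ,
$$
and let $\mathcal V$ be the total variation of $\epsilon$ after $z_a$. Jumps of $\epsilon$ are allowed, so the cusps in the mass used in [13] are included. For $z\ge z_a$ we assume:

- $0\le\epsilon\le\frac12$, $\mathcal V\le\frac12$ and $\mathcal E_a\equiv\mathcal E(z_a)\le\frac15$.
- For $|\theta|\le1$, $U=\frac12\theta^2+u$, where $|u|$ and $|u-\frac12\theta u_\theta|$ are at most $\theta^4/20$.
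- For $|\theta|\le1$, $|u_z|\le\sigma(z)\,\theta^4/20$, where $\int\sigma\,dz\le1$.

The conditions on $u$ cover the cosine, the two-flavor chiral potential, and a monotone passage between them.

Equation (3) gives the exact identity
$$
Q'=w\Big[\tfrac12\epsilon'\theta\theta'+\epsilon\big(u-\tfrac12\theta u_\theta\big)+u_z\Big].
$$
For $|\theta|\le1$ we have $\mathcal E\ge\frac12\theta'^2+0.45\,\theta^2-\frac14|\theta\theta'|$. This implies $|\theta\theta'|\le1.44\,\mathcal E$ and $\theta^2\le2.4\,\mathcal E$, and therefore
$$
|d\ln Q|\le0.72\,|d\epsilon|+0.3\,\mathcal E\,(\epsilon+\sigma)\,dz .
$$
At a jump, this inequality is integrated in $\epsilon$ with $\theta$ and $\theta'$ fixed.

As long as $Q\le2Q_a$, we have $\mathcal E\le2\mathcal E_aw_a/w$, which keeps $|\theta|<1$. Each of $\int\mathcal E\epsilon\,dz$ and $\int\mathcal E\sigma\,dz$ is then at most $2\mathcal E_a$. Thus
$$
|\ln(Q/Q_a)|\le0.72\,\mathcal V+1.2\,\mathcal E_a . \tag{21}
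$$
The right side is at most $0.6<\ln2$. The condition $Q\le2Q_a$ therefore never fails, and Eq. (21) holds at all later times, however many oscillations occur.

Now apply Eq. (21) also to the history in which Eq. (4) continues forever. For that history $\mathcal V=\epsilon_a$ and $Q\to w_az_a^{-k}N_\nu$. Combining the two bounds, the actual history obeys
$$
Q=w_az_a^{-k}N_\nu\,e^{\Delta},\qquad |\Delta|\le0.72\,(\epsilon_a+\mathcal V)+2.4\,\mathcal E_a . \tag{22}
$$

A mass that changes abruptly within one oscillation violates these assumptions [19]. Gradients from macroscopic bubbles [20] and fluctuations amplified near the hilltop [8, 9] lie outside the homogeneous problem.

## 5. Summary of the evolution from $\theta_i$ to $\theta_{\rm now}$

Let the subscript 1 mark the time when $m=3H$, so that $z_1=3/(p+q)$ and $w_az_a^{-k}=3H_1R_1^3z_1^{-k}$. Today $\epsilon$ and $u$ are negligible, and $Q=\frac12R_{\rm now}^3m_a\theta_{\rm now}^2$. Equations (5) and (22) give
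$$
\boxed{\,\theta_{\rm now}^2=\mathcal A\,\theta_i^2F_\nu(\theta_i)\,\frac{3H_1}{m_a}\Big(\frac{R_1}{R_{\rm now}}\Big)^3e^{\Delta},\qquad \mathcal A=\frac{2C^2}{\pi z_1^{\,k}}.} \tag{23}
$$
For $n=8.16$, $\mathcal A=1.49$, and the angle used in Eq. (2) is $\bar\theta_1\simeq\theta_i-0.056\sin\theta_i$.

As representative inputs, take $m=m_a(T_*/T)^{4.08}$ with $T_*=160$ MeV and $g_*=80$ during the onset, and assume entropy conservation. For $m_a=10^{-4}$ eV these give
$$
T_1=1.57\ {\rm GeV},\qquad \frac{3H_1}{m_a}=9.0\times10^{-5},\qquad \Big(\frac{R_1}{R_{\rm now}}\Big)^3=1.64\times10^{-40}.
$$
Hence
$$
\theta_{\rm now}\simeq1.5\times10^{-22}\;\theta_i\sqrt{F_\nu(\theta_i)}\;\Big(\frac{m_a}{10^{-4}\,{\rm eV}}\Big)^{-0.582}\Big(\frac{g_*}{80}\Big)^{-0.21}\Big(\frac{T_*}{160\,{\rm MeV}}\Big)^{-0.34}. \tag{24}
$$
With $f_a^2m_a^2=(75.5\ {\rm MeV})^4$, the angular average of Sec. 3.5 accounts for all the dark matter at $m_a\simeq29\ \mu$eV. The numerical value in [11] is $28(2)\ \mu$eV.

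To see the size of $\Delta$, take $m_a=10^{-4}$ eV and place $z_a$ at $T=400$ MeV. Then $\epsilon_a\simeq6\times10^{-4}$ and $\mathcal E_a\simeq1.4\times10^{-4}N_\nu$. Any admissible later history with $\mathcal V\le2\epsilon_a$ has $|\Delta|<0.5\%$ for $N_\nu\le10$, that is, up to $\theta_i\simeq3$. This bound does not include the uncertainty of the susceptibility or departures from power laws before $z_a$.

We can now compare with Eq. (2). The mass exponent is
$$
-\frac k2=-\frac{n+6}{2(n+4)}.
$$
It equals $-0.582$ and $-0.622$ for the two powers $n=8.16$ and $4.2$ used in [13], and the fitted exponent lies between them.

The normalizations in Eq. (2) are not reproduced. Apply Eq. (23) at the end of the transition. Since $HR^3$ increases with time,
$$
\theta_f^2\le\mathcal A\,\theta_i^2F_\nu\,\frac{3H_c}{m_a}\,e^\Delta,
$$
where $H_c\simeq2.7\times10^{-11}$ eV is the Hubble rate at $T_c=165$ MeV. For $m_a=10^{-4}$ eV this gives $\theta_f/\theta_i\lesssim1.1\times10^{-3}\sqrt{F_\nu}$, well below $0.02$ for angles of order one. The coefficient in Eq. (24) is about 4000 times smaller than that in Eq. (2), in agreement with the standard numerical abundance.

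## 6. Conclusion

The present axion amplitude is given by Eq. (23), with the effect of the QCD phase transition bounded by Eq. (22). The anharmonic factor is determined exactly at all angles for $\nu=0$. For every $0\le\nu\le\frac12$, its small-angle coefficient and its hilltop asymptotics are given by Eqs. (13) and (17). For the QCD axion, these correct the widely used ansatz (1) by a factor of about two in the small-angle coefficient, and show that its hilltop coefficient is 27% too large.

At intermediate angles and $\nu>0$, Eq. (20) is an interpolation whose parameters are fixed by these exact results. A numerical error bound for it at the QCD value of $\nu$ remains open.
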